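\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claim}[1]{\begin{trivlist}\item[]{\bf #1}\ \em}{\end{trivlist}}
\newenvironment{pf}[1]{\begin{proof}[\normalfont\bfseries Proof of \ref{#1}]}{\end{proof}}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\length}{\operatorname{length}}

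\begin{document}

\title{Differential forms and smoothness\\ in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a normal complex variety and let $1\leq k\leq\dim Y$. We show
that if every $k$-form on the smooth locus of $Y$ is locally a K\"ahler form
on $Y$, then every singular point of codimension two has Du Bois defect at
least $k$. We also show that, for each $k$, this bound is attained by a
Cohen--Macaulay variety. This disproves, in every degree $k\geq2$, Jamet's
conjecture that such a variety is smooth in codimension $k$.
\end{abstract}

\section*{Introduction}

Let $Y$ be a normal variety of dimension $n$. Write $\omega^k_Y$ for the
sheaf of \emph{regular} (or reflexive) $k$-forms, the direct image of the
sheaf of $k$-forms on the smooth locus. Restriction of K\"ahler forms defines
the fundamental class morphism
$$
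c^k_Y:\Omega^k_Y\longrightarrow\omega^k_Y .
$$
How singular can $Y$ be if this morphism is surjective? In top degree the
answer is classical:

\begin{claim}{Theorem (Kunz--Waldi {\cite[5.22]{KW}})}
If $Y$ is Cohen--Macaulay, the support of the cokernel of $c^n_Y$ is the
singular locus of $Y$.
\end{claim}

For isolated singularities Hennings \cite{He} removed the Cohen--Macaulay
hypothesis. In lower degree there are smoothness criteria for local complete
intersections \cite{Li,Ve} and for quotients. Starting from a question of
Fogarty \cite{Fo}, Jamet \cite{Ja} proved that a quotient of a smooth variety
by a reductive group is smooth in codimension $k+1$ as soon as $c^k_Y$ is
surjective. He attributed the last unit in $k+1$ to quasi-homogeneity, and
proposed the following statement for varieties with reasonable singularities,
referring for this notion to the theorem of Kunz and Waldi:

\begin{claim}{Conjecture ({\cite[Introduction]{Ja}})}
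Let $Y$ be Cohen--Macaulay and let $1\leq k\leq n$. If $c^k_Y$ is surjective
in codimension $k$, then $Y$ is smooth in codimension $k$.
\end{claim}

Later results all show $c^k_Y$ failing to be surjective. Greb and Rollenske
\cite{GrR} found this on several mild singularities. Satriano and Shen
\cite{SS} recently answered Fogarty's question by showing that $c^1_Y$ is
never surjective at a finite quotient singularity. Chen, Hu, Wu and Yau
\cite[\S4]{CHWY} obtain the same conclusion for normal Gorenstein surface
singularities, in the course of proving that no normal surface singularity is
rigid.

Our main theorem shows that the conjecture is false for every $k\geq2$. In
fact, surjectivity in any fixed range of degrees gives no better bound on the
singular locus than normality does:

\begin{claim}{Theorem (\ref{example})}
For every integer $\delta\geq1$ there is a normal Cohen--Macaulay variety $Y$,
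singular in codimension two, such that $c^k_Y$ is surjective for all
$k\leq\delta$.
\end{claim}

We also identify the invariant that limits this behaviour. The \emph{Du Bois
defect} $\delta(Y,\xi)$ of a singular point $\xi$ of codimension two is the
length at $\xi$ of the first cohomology sheaf of the Du Bois complex
$\underline\Omega^0_Y$ (see section \ref{defect}).

\begin{claim}{Theorem (\ref{criterion})}
Let $\xi$ be a singular point of codimension two of a normal variety $Y$, and
let $1\leq k\leq n$. If $c^k_Y$ is surjective at $\xi$, then
$k\leq\delta(Y,\xi)$ and $k\leq n-2$.
\end{claim}

The varieties of (\ref{example}) have defect exactly $\delta$, so the first
bound is optimal for every value of the defect. The case of defect zero
extends Jamet's criterion in codimension two to a much larger class, with no
group action and no homogeneity:

\begin{claim}{Corollary (\ref{dubois})}
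A normal variety with Du Bois singularities, for which $c^k_Y$ is surjective
for one $k$ with $1\leq k\leq n$, is smooth in codimension two.
\end{claim}

Both theorems come from regarding $Y$ as a family of surface singularities
parametrized by its singular locus. Each member of the family carries a
$1$-form which is not K\"ahler. When the family has moduli, the
Kodaira--Spencer class can prevent this form from lifting to $Y$. For a
well-chosen form the obstruction involves at most $\delta(Y,\xi)$ directions
on the base, and this gives (\ref{criterion}). In the other direction, we
take cones over curves with general moduli and show that all non-K\"ahler
forms are obstructed, by a Koszul computation of the kind used in Nori's
connectivity theorem \cite{No}.

As Wahl \cite{Wa} showed, the K\"ahler forms on a cone are governed by
Gaussian maps. The curves we need are supplied by the following result:

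\begin{claim}{Proposition (\ref{curves})}
For every $\delta\geq1$ there is a curve with a line bundle $L$ such that
$h^1(L)=\delta$, the Petri map of $L$ is injective and the Gaussian map of $L$
is surjective.
\end{claim}

For $\delta=1$ one may take the canonical bundle of a general curve of large
genus, by Ciliberto, Harris and Miranda \cite{CHM}. Our proof uses \'etale
covers in place of their degenerations. It borrows from Kempf \cite{Ke} the
idea of letting the two factors of a multiplication map vary in $\Pic^0$.

These results say nothing about components of the singular locus of
codimension three or more. In particular we leave open the following
question: \emph{does Jamet's conjecture hold in degrees $k\geq3$ for varieties
with rational singularities?}

\paragraph*{Notation and conventions}
Varieties are irreducible and defined over $\C$, and their points need not be
closed. Differentials are taken over $\C$ unless another base is indicated. A
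regular form is called \emph{K\"ahler} if it lies in the image of $c^k_Y$.

In sections \ref{gauss} and \ref{cones}, curves are smooth, projective and
connected, $K_C$ is the canonical bundle of $C$, and tensor products of line
bundles are written as products. For a line bundle $L$ on $C$, the \emph{Petri
map} is the multiplication
$$
H^0(L)\otimes H^0(K_CL^{-1})\longrightarrow H^0(K_C),
$$
and the \emph{Gaussian map} is
$$
\Phi_L:\Lambda^2H^0(L)\longrightarrow H^0(K_CL^2),\qquad
s\wedge t\longmapsto s\,dt-t\,ds .
$$
The standard results labelled (A1)--(A5) are stated in the appendix.

\section{The Du Bois defect}
\label{defect}

Let $\xi$ be a singular point of codimension two of a normal variety $Y$. Put
$R=\OO_{Y,\xi}$, with maximal ideal $\m$ and residue field $F$. Choose a
projective resolution $\pi:X\to\Spec R$, an isomorphism outside $\m$, such
that $\m\OO_X=\OO_X(-Z)$ for a divisor $Z$ whose support $E$ has simple normal
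crossings. The curve $E$ is connected because $R$ is normal.

\begin{definition}
The Du Bois defect of $Y$ at $\xi$ is
$$
\delta(Y,\xi)=\length_R H^1(X,\OO_X(-E)).
$$
\end{definition}

\begin{remark}\label{dbremark}
This is the invariant $b^{0,1}$ of Steenbrink \cite{St}. The module
$H^1(X,\OO_X(-E))$ is the stalk of $\mathcal H^1\underline\Omega^0_Y$ at
$\xi$. It is therefore independent of $\pi$, and it vanishes exactly when $Y$
is Du Bois at $\xi$. Rational singularities and log canonical singularities
are Du Bois \cite{Ko,KK}.
\end{remark}

\begin{lemma}\label{field}
After replacing $Y$ by an \'etale neighbourhood of $\xi$ with the same residue
field, the map $R\to F$ has a section which is a morphism of $\C$-algebras.
\end{lemma}

\begin{pf}{field}
Lift a transcendence basis of $F$ over $\C$ to $R$. The lifts generate a
subfield $F_0\subset R$, and $F$ is finite and separable over $F_0$. Localize
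the \'etale $R$-algebra $R\otimes_{F_0}F$ at the kernel of its map to $F$.
\end{pf}

Such a replacement changes neither the defect nor the surjectivity of $c^k_Y$
at $\xi$. Until the end of section \ref{smooth} we therefore assume that
$F\subset R$. Then $R$ is the local ring of a normal surface over $F$ at a
rational point. Set
$$
W=\Omega^1_{F},\qquad \cA=\Omega^1_{X/F}(\log E),\qquad
\cB=\Omega^1_{X}(\log E).
$$
The $F$-vector space $W$ has dimension $n-2$, and we have an exact sequence
of vector bundles
\begin{equation}\label{cotangent}
0\longrightarrow W\otimes_F\OO_X\longrightarrow\cB\longrightarrow\cA
\longrightarrow0 .
\end{equation}
The bundle $\cA$ has rank two and $\Lambda^2\cA=\Omega^2_{X/F}(E)$. Since $Z$
is supported on $E$, the relative and absolute exterior derivatives preserve
$(\Lambda^\bullet\cA)(-jZ)$ and $(\Lambda^\bullet\cB)(-jZ)$ for every $j$.

\section{One-forms on a normal surface}
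\label{surface}

In this section all forms, and the operator $d$, are relative to $F$. Let
$$
M=H^0(X\setminus E,\Omega^1_{X/F}),\qquad
\omega=H^0(X\setminus E,\Omega^2_{X/F}).
$$
These are reflexive, hence maximal Cohen--Macaulay, $R$-modules, and $\omega$
is a canonical module. The wedge product gives an isomorphism
$M\simeq\Hom_R(M,\omega)$, because it does so outside $\m$. Consider the
submodules
$$
M_+=H^0(X,\cA(-E)),\qquad M_j=H^0(X,\cA(-jZ))\quad(j\geq0).
$$
They have finite colength in $M$, and
$d\m+M_2\subseteq M_1\subseteq M_+\subseteq M_0$.

\begin{proposition}\label{oneform}
The inclusion $d\m+M_2\subseteq M_+$ is strict.
\end{proposition}

We fix two elements of $\m$ for the proof. Since $F$ is infinite, there is an
$x\in\m$ which generates $\OO_X(-Z)$ at the generic points and at the nodes of
$E$. Its divisor is $Z+H$, where $H$ meets $E$ in a finite set of smooth
points of $E$. This set is not empty, since $R/(x)$ has dimension one and
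$\pi$ is proper. Choose $y\in\m$ generating $\OO_X(-Z)$ along $H\cap E$. Then
$x$ and $y$ together generate $\OO_X(-Z)$ along $E$, hence on all of $X$. In
particular they form a system of parameters of $R$.

\begin{lemma}\label{socle}
If $u\in M$ satisfies $\m u\subseteq d\m+M_2$, then $u\in M_+$.
\end{lemma}

\begin{pf}{socle}
Both $xu$ and $yu$ lie in $M_1$, so $u\in M_0$. We have to show that the
section $u|_E$ of $\cA|_E$ is zero.

The residue $r_i$ of $u$ along a component $E_i$ of $E$ is a regular function
on the proper curve $E_i$. It is thus algebraic over $F$, and $dr_i=0$. Hence
$du$ has no residue along any $E_i$, which means that it vanishes on $E$ as a
section of $\Lambda^2\cA$.

By hypothesis $d(xu)$ is a section of $(\Lambda^2\cA)(-2Z)$. Therefore
$$
\frac{dx}{x}\wedge u=\frac{d(xu)}{x}-du
$$
vanishes on $E\setminus H$. The residue of $dx/x$ along $E_i$ is the
multiplicity $m_i>0$ of $E_i$ in $Z$, so $dx/x$ is a nowhere vanishing section
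of $\cA$ on $E\setminus H$. It follows that
$$
u|_{E\setminus H}=\lambda\,\frac{dx}{x}
$$
for a regular function $\lambda$ on $E\setminus H$. On $E_i$ this function
equals $r_i/m_i$. Since $H$ avoids the nodes, $\lambda$ extends to an element
of $H^0(E,\OO_E)$, which is a field.

Let $p\in H\cap E$ and write $x=v^mh$ near $p$, with $v$ an equation of $E$.
The restriction of $dx/x$ to $E$ is $m\,dv/v+d(h|_E)/h|_E$. It has a pole at
$p$, because $h|_E$ is nonzero and vanishes at $p$. But $u|_E$ has no pole.
So $\lambda(p)=0$, and therefore $\lambda=0$.
\end{pf}

The next lemma combines the self-duality of $M$ with the Koszul argument
behind the Brian\c con--Skoda theorem (compare \cite{LT}).

\begin{lemma}\label{skoda}
If $M=M_+$, then $M_2\subseteq(x,y)M$.
\end{lemma}

\begin{pf}{skoda}
The Koszul complex of $x,y$ gives an exact sequence
$$
0\longrightarrow\Omega^2_{X/F}\longrightarrow\Omega^2_{X/F}(-Z)^{\oplus2}
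\longrightarrow\Omega^2_{X/F}(-2Z)\longrightarrow0 .
$$
By (A1) it stays exact on global sections. Consequently
$$
M_2\wedge M_+\subseteq H^0(X,\Omega^2_{X/F}(-2Z))\subseteq(x,y)\omega .
$$
If $M=M_+$, an element of $M_2$ is thus a homomorphism $M\to\omega$ with
values in $(x,y)\omega$. By (A2) it belongs to
$(x,y)\Hom_R(M,\omega)=(x,y)M$.
\end{pf}

\begin{pf}{oneform}
Suppose that $M_+=d\m+M_2$. By (\ref{socle}) the finite length module $M/M_+$
has zero socle, so $M=M_+$. By (\ref{skoda}) we get $M_2\subseteq(x,y)M$.
Since $d(\m^2)\subseteq M_2$, the operator $d$ induces an $F$-linear
surjection
$$
\m/\m^2\longrightarrow M/(x,y)M .
$$
Put $e=\dim_F\m/\m^2$. The module $M$ has rank two, so (A2) gives
$$
e\geq\dim_FM/(x,y)M=2\dim_FR/(x,y)\geq2(e-1).
$$
Thus $e\leq2$ and $R$ is regular, contrary to our assumption.
\end{pf}

\section{Regular differentials and smoothness}
\label{smooth}

We can now prove the positive results announced in the introduction.

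\begin{theorem}\label{criterion}
Let $Y$ be a normal variety of dimension $n$, let $\xi$ be a singular point of
codimension two and let $1\leq k\leq n$. If $c^k_Y$ is surjective at $\xi$,
then $k\leq\delta(Y,\xi)$ and $k\leq n-2$.
\end{theorem}

\begin{corollary}\label{dubois}
Let $Y$ be a normal variety with Du Bois singularities, for instance rational
or log canonical ones, and let $1\leq k\leq\dim Y$. Then $c^k_Y$ is surjective
in codimension two if and only if $Y$ is smooth in codimension two.
\end{corollary}

\begin{pf}{criterion}
The variety $Y$ is Cohen--Macaulay near $\xi$, so the theorem of Kunz and
Waldi excludes $k=n$. Put $\delta=\delta(Y,\xi)$. It remains to construct a
regular $k$-form at $\xi$ which is not K\"ahler when
$$
\min(\delta,n-2)\leq k-1\leq n-2 .
$$

By (\ref{oneform}) there is an $\eta\in M_+$ outside $d\m+M_2$. Twist
(\ref{cotangent}) by $\OO_X(-E)$. The obstruction to lifting $\eta$ is an
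element of
$$
W\otimes_FH^1(X,\OO_X(-E)).
$$
The two factors have dimensions $n-2$ and $\delta$. The obstruction therefore
lies in $W'\otimes_FH^1(X,\OO_X(-E))$ for some subspace $W'\subseteq W$ of
dimension $k-1$. So $\eta$ lifts to a section $\tilde\eta$ of
$(\cB/(W'\otimes\OO_X))(-E)$. If $\nu$ is a basis of $\Lambda^{k-1}W'$, then
$$
\sigma=\nu\wedge\tilde\eta\in H^0(X,(\Lambda^k\cB)(-E))
$$
is well defined. It is in particular a regular $k$-form at $\xi$.

Suppose that $\sigma$ is K\"ahler, and let $z_1,\dots,z_e$ generate $\m$. The
module $\Omega^1_R$ is generated by $W$ and by the $dz_i$, and the latter are
sections of $\cB(-Z)$. As $R=F\oplus\m$, we can write
$$
\sigma=\sigma_0+\sum_i\nu_i\wedge dz_i+\sigma_2
$$
with $\sigma_0\in\Lambda^kW\otimes_FR$, $\nu_i\in\Lambda^{k-1}W$ and
$\sigma_2\in H^0(X,(\Lambda^k\cB)(-2Z))$.

Consider the subbundle $\cF=\Lambda^{k-1}W\wedge\cB$ of $\Lambda^k\cB$ and its
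natural projection
$$
\rho:\cF\longrightarrow\Lambda^{k-1}W\otimes_F\cA ,
$$
whose kernel is $\Lambda^kW\otimes_F\OO_X$. The forms $\sigma$, $\sigma_0$ and
$\nu_i\wedge dz_i$ are sections of $\cF$. Hence $\sigma_2$ is a section of
$\cF(-2Z)$. Applying $\rho$ we find
$$
\nu\otimes\eta=\sum_i\nu_i\otimes dz_i+\rho(\sigma_2)
\ \in\ \Lambda^{k-1}W\otimes_F(d\m+M_2).
$$
Since $\nu\neq0$, this contradicts the choice of $\eta$.
\end{pf}

\begin{pf}{dubois}
By (\ref{dbremark}) a singular point of codimension two would have defect
zero, so (\ref{criterion}) applies. The converse is clear.
\end{pf}

\section{Gaussian maps of \'etale covers}
\label{gauss}

\begin{proposition}\label{curves}
For every $\delta\geq1$ there are a curve $C$ of genus $g\geq2$ and a line
bundle $L$ on $C$ such that:
\begin{enumerate}
\item[(i)] $h^1(L)=\delta$, $h^0(L)\geq3$ and $\deg L\geq g$;
\item[(ii)] the Petri map of $L$ is injective;
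\item[(iii)] the Gaussian map of $L$ is surjective.
\end{enumerate}
\end{proposition}

We start from a pair satisfying (i) and (ii), and obtain (iii) on an \'etale
cover. Let $D$ be a general curve of genus $\gamma=\delta(\delta+2)\geq3$. By
(A3) it carries a line bundle $N$ of degree $\gamma+1$ with
$h^0(N)\geq\delta+2$ and injective Petri map. We have $h^1(N)=h^0(N)-2$ and
$h^0(N)h^1(N)\leq\gamma$, whence
$$
h^0(N)=\delta+2,\qquad h^1(N)=\delta .
$$

Let $T_\C=\Hom(\pi_1(D),\C^*)\simeq(\C^*)^{2\gamma}$ be the group of line
bundles on $D$ with a holomorphic connection $\nabla$. Let $T\subset T_\C$ be
the subgroup of unitary characters. Forgetting the connection gives a
holomorphic map from $T_\C$ to $J=\Pic^0(D)$, which restricts to an
isomorphism of real Lie groups $T\simeq J$. For $\alpha,\beta\in T_\C$,
$s\in H^0(N\beta)$ and $t\in H^0(N\alpha\beta^{-1})$, set
$$
\Phi_\beta(s,t)=s\,\nabla t-t\,\nabla s\ \in H^0(K_DN^2\alpha).
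$$
This is computed in a local trivialization of $N$, on which it does not
depend.

\begin{lemma}\label{continuous}
Let $\alpha\in T$ and let $\lambda$ be a nonzero linear form on
$H^0(K_DN^2\alpha)$. There is a $\beta\in T$ such that $N\beta$ and
$N\alpha\beta^{-1}$ are nonspecial and $\lambda\circ\Phi_\beta\neq0$.
\end{lemma}

\begin{pf}{continuous}
Suppose not. The condition that both bundles be nonspecial defines a dense
Zariski open subset of $J$. Its inverse image $U\subset T_\C$ meets $T$, and
it is connected because its complement is a proper analytic subset. Over $U$
the spaces $H^0(N\beta)$ and $H^0(N\alpha\beta^{-1})$ form holomorphic vector
bundles of rank two, and $\lambda\circ\Phi_\beta$ is a holomorphic pairing
between them. This pairing vanishes on $U\cap T$. In suitable local
coordinates $T\subset T_\C$ is $\mathbb R^{2\gamma}\subset\C^{2\gamma}$, so
the pairing vanishes on all of $U$.

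We may now change the connection while keeping the line bundle fixed. Add
$\theta\in H^0(K_D)$ to the connection of $\beta\in U$, and thus subtract it
from that of $\alpha\beta^{-1}$. This adds $-2\theta st$ to
$\Phi_\beta(s,t)$. Therefore
\begin{equation}\label{products}
\lambda(\theta st)=0
\end{equation}
for all $\beta\in U$ and all $\theta,s,t$.

Put $P=N^2\alpha$. It has degree $2\gamma+2$, so the linear system $|P|$ has
dimension $\gamma+2$. The pairs of divisors
$(\operatorname{div}s,\operatorname{div}t)$, for $\beta\in U$ and $s,t\neq0$,
form a variety of dimension $\gamma+1+1$. Addition maps this variety to $|P|$
with finite fibres, hence dominantly. So the products $st$ span $H^0(P)$.

The bundle $PK_D^{-1}$ has degree $4$ and $\gamma\geq3$, so it has at most
three independent sections, by Clifford's theorem and Riemann--Roch. Hence
$h^1(PK_D^{-1})\leq\gamma-2$. By (A4) the multiplication
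$H^0(K_D)\otimes H^0(P)\to H^0(K_DP)$ is surjective. Now (\ref{products})
gives $\lambda=0$, a contradiction.
\end{pf}

\begin{lemma}\label{uniform}
There are nonempty open sets $O_1,\dots,O_m\subset T$ with the following
property. If $G\subset T$ meets every $O_i$, then for each $\alpha\in T$ the
images of the maps $\Phi_\beta$, $\beta\in G$, span $H^0(K_DN^2\alpha)$.
\end{lemma}

\begin{pf}{uniform}
The spaces $H^0(K_DN^2\alpha)$ form a vector bundle over $T$. The pairs
$(\alpha,[\lambda])$, with $\lambda$ a nonzero linear form up to scalars,
therefore form a compact space $\Pi$. The conclusion of (\ref{continuous}) is
an open condition on $\Pi\times T$, since sections of a nonspecial bundle
extend to nearby bundles. Each point of $\Pi$ thus has a neighbourhood $\Pi'$
such that this conclusion holds on $\Pi'\times O$ for some nonempty open
$O\subset T$. Cover $\Pi$ by finitely many such neighbourhoods. If $G$ meets
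the corresponding sets $O_i$, no nonzero $\lambda$ annihilates all the images.
\end{pf}

\begin{lemma}\label{subgroup}
Let $O_1,\dots,O_m\subset J$ be nonempty and open for the classical topology,
and let $\Sigma\subsetneq J$ be Zariski closed. There is a finite subgroup
$G\subset J$ which meets every $O_i$ and has no nonzero element in $\Sigma$.
\end{lemma}

\begin{pf}{subgroup}
Let $O$ be the set of elements which generate a subgroup meeting every $O_i$.
It is open, and it is nonempty because a compact torus has a dense cyclic
subgroup. So there is a $c>0$ such that, for all large primes $p$, the set $O$
contains at least $cp^{2\gamma}$ points of the $p$-torsion subgroup $J[p]$.

Let $\Theta$ be a symmetric very ample line bundle on $J$. Pull back by
multiplication by $p$ its sections vanishing at $0$. We obtain sections of
$\Theta^{p^2}$ whose common zeros are $J[p]$. On a component $\Sigma'$ of
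$\Sigma$ of dimension $l$, any $l$ general ones among them cut out a finite
set containing $\Sigma'\cap J[p]$. This set has at most
$p^{2l}\deg_\Theta\Sigma'$ points. Hence $\Sigma\cap J[p]$ has at most
$c'p^{2\gamma-2}$ points, with $c'$ independent of $p$.

At most $c'p^{2\gamma-1}$ elements of $J[p]$ can therefore have a nonzero
multiple in $\Sigma$. For large $p$ some element of $O\cap J[p]$ has none, and
it generates the required subgroup.
\end{pf}

\begin{pf}{curves}
Let $\Sigma\subset J$ be the set of $\beta$ for which $N\beta$ is special or
the multiplication
\begin{equation}\label{petri}
H^0(N\beta)\otimes H^0(K_DN^{-1})\longrightarrow H^0(K_D\beta)
\end{equation}
is not injective. The kernel of (\ref{petri}) is
$H^0(\mathcal K\otimes N\beta)$, where $\mathcal K$ is the kernel of the
evaluation map of $K_DN^{-1}$. It vanishes for $\beta=\OO_D$, hence for
general $\beta$. So $\Sigma$ is a proper closed subset.

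Choose $G\subset J\simeq T$ by (\ref{uniform}) and (\ref{subgroup}). Let
$q:C\to D$ be the connected abelian \'etale cover with character group $G$,
and put $L=q^*N$. We have $q_*\OO_C=\bigoplus_{\beta\in G}\beta$, and under
this decomposition $d$ is the sum of the unitary connections.

As $N\beta$ is nonspecial for every nontrivial $\beta\in G$, we have
$H^1(L)=H^1(N)$ and $H^0(K_CL^{-1})=H^0(K_DN^{-1})$. Moreover
$h^0(L)\geq h^0(N)\geq3$ and
$$
\deg L=|G|(\gamma+1)>|G|(\gamma-1)=g-1 .
$$
This proves (i). The Petri map of $L$ is the direct sum of the maps
(\ref{petri}) for $\beta\in G$, which proves (ii). Finally
$H^0(K_CL^2)=\bigoplus_{\alpha\in G}H^0(K_DN^2\alpha)$, and the image of
$\Phi_L$ contains that of $\Phi_\beta$ for all $\alpha,\beta\in G$. So (iii)
follows from (\ref{uniform}).
\end{pf}

\section{Cones with moduli}
\label{cones}

\begin{theorem}\label{example}
For every $\delta\geq1$ there is a normal affine Cohen--Macaulay variety $Y$
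with the following properties.
\begin{enumerate}
\item[(i)] Its singular locus is smooth and irreducible of codimension two,
with Du Bois defect $\delta$ at the generic point.
\item[(ii)] The morphism $c^k_Y$ is surjective for $0\leq k\leq\delta$, and
it is not surjective for $\delta<k\leq\dim Y$.
\end{enumerate}
\end{theorem}

The obstruction to lifting forms will be computed by the following lemma.

\begin{lemma}\label{koszul}
Let $V$, $S$ and $Q$ be finite dimensional spaces of rational functions on a
curve $C$, with $SV\subseteq Q$. Let $Q\subseteq W$ be an inclusion of finite
dimensional vector spaces. If $1\leq j\leq\dim S$, the map
$$
\Lambda^{j-1}W\otimes V\longrightarrow\Hom(S,\Lambda^jW),\qquad
\nu\otimes v\longmapsto(s\mapsto\nu\wedge sv)
$$
is injective.
\end{lemma}

\begin{pf}{koszul}
Write $W=Q\oplus Q'$. The map is the direct sum, over $0\leq i<j$, of the
identity of $\Lambda^iQ'$ tensored with the analogous map for $Q$ in degree
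$j-i$. We may thus assume that $W=Q$.

Identify $\Lambda^iQ$ with a space of alternating rational functions on
$C^i$. An element of the source is then a function
$\varphi(x_1,\dots,x_{j-1};x_j)$. It lies in the kernel if and only if
$$
\sum_{i=1}^j(-1)^i\,s(x_i)\,
\varphi(x_1,\dots,\widehat{x_i},\dots,x_j;x_i)=0\qquad\text{for all }s\in S .
$$
Since $\dim S\geq j$, evaluation at $j$ general points maps $S$ onto $\C^j$.
Taking $s$ to vanish at $x_1,\dots,x_{j-1}$ but not at $x_j$, we get
$\varphi=0$.
\end{pf}

\begin{pf}{example}
Let $(C,L)$ be given by (\ref{curves}). There are five steps.

\subsubsection*{The family}

Choose a smooth projective family of curves with a section, over a smooth
variety $B_0$, which has $C$ as a fibre and whose Kodaira--Spencer maps are
all surjective. By (A5), near the point $[L]$ of its relative Picard scheme,
the cohomology of a Poincar\'e bundle is computed by a matrix of functions
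vanishing at $[L]$. Since the Petri map is injective, the entries of this
matrix have independent differentials along $\Pic(C)$. Their zero scheme $B$
is therefore smooth over $B_0$ at $[L]$.

Shrinking $B$ around $[L]$, we obtain a smooth affine variety $B$, a family of
curves $f:\cC\to B$ and a line bundle $\cL$ on $\cC$. We can arrange that for
every closed point $b\in B$:
\begin{enumerate}
\item[(a)] $h^1(C_b,L_b)=\delta$;
\item[(b)] the Kodaira--Spencer map $T_bB\to H^1(C_b,K_{C_b}^{-1})$ is
surjective;
\item[(c)] the Gaussian map of $L_b$ is surjective.
\end{enumerate}
Indeed (a) holds by the definition of $B$, and (b) because $B\to B_0$ is
smooth. Condition (c) is open, since by (a) the Gaussian maps form a morphism
of vector bundles on $B$.

As $\deg L\geq g$, we have $H^1(L_b^w)=0$ for $w\geq2$. So the sheaves
$f_*\cL^w$ and $f_*(K_{\cC/B}\cL^w)$ are locally free and commute with base
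change for all $w\geq0$. Note also that $L_b$ has no base point: by (c), such
a point would be a base point of $K_{C_b}L_b^2$.

\subsubsection*{The cone}

Set
$$
A=\bigoplus_{w\geq0}A_w,\qquad A_w=H^0(\cC,\cL^w),\qquad Y=\Spec A .
$$
Since $\cL$ is ample, $Y$ is a normal variety of dimension $\dim B+2$. It is
obtained from the total space $X$ of $\cL^{-1}$ by contracting the zero
section $E\simeq\cC$ onto the vertex locus $B\subset Y$. The complement
$Y^\circ=Y\setminus B$ is a principal $\mathbb G_m$-bundle over $\cC$, hence
smooth.

The morphism $Y\to B$ is flat and its fibres are normal surfaces, so $Y$ is
Cohen--Macaulay. At a closed point $b$ of the vertex locus, the Zariski
cotangent space of $Y$ contains $T_b^*B\oplus H^0(L_b)$, which has dimension
at least $\dim B+3$. So the singular locus of $Y$ is exactly $B$. Finally
$$
H^1(X,\OO_X(-E))=\bigoplus_{w\geq1}H^1(\cC,\cL^w)=H^1(\cC,\cL)
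$$
is locally free of rank $\delta$ on $B$. This proves (i).

The regular forms on $Y$ are the forms on $Y^\circ$, and they are graded by
their weight under $\mathbb G_m$. Let $\iota$ be contraction with the Euler
vector field. As in \cite{Ja}, call a form \emph{horizontal} if $\iota$ kills
it. The horizontal $j$-forms of weight $w$ are the elements of
$$
H^j_w=H^0(\cC,\Omega^j_\cC\otimes\cL^w).
$$
We shall show that they are K\"ahler for $j\leq\delta$. This is clear for
$j=0$. For $j\geq1$ we use the exact sequence
\begin{equation}\label{filtration}
0\longrightarrow f^*\Omega^j_B\otimes\cL^w\longrightarrow
\Omega^j_\cC\otimes\cL^w\longrightarrow
f^*\Omega^{j-1}_B\otimes K_{\cC/B}\cL^w\longrightarrow0 .
\end{equation}
The global sections of its first term are K\"ahler, being sums of products of
functions on $Y$ with forms on $B$.

\subsubsection*{Horizontal forms of weight at least two}

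Let $w\geq2$. For $s,t\in A_1$ and $a\in A_{w-2}$, the form $a(s\,dt-t\,ds)$
is K\"ahler and belongs to $H^1_w$. Its restriction to $C_b$ is
$a\,\Phi_{L_b}(s\wedge t)$. By (A4) the multiplication
$$
H^0(L_b)\otimes H^0(K_{C_b}L_b^i)\longrightarrow H^0(K_{C_b}L_b^{i+1})
$$
is surjective for $i\geq2$. Together with (c) and Nakayama's lemma, this shows
that the images of the forms $a(s\,dt-t\,ds)$ generate
$H^0(\cC,K_{\cC/B}\cL^w)$ over $A_0$.

Multiplying them by $(j-1)$-forms on $B$, we see that every section of the
last term of (\ref{filtration}) lifts to a K\"ahler form in $H^j_w$. Hence all
of $H^j_w$ is K\"ahler.

\subsubsection*{Horizontal forms of weight at most one}

Let $w\leq1$ and $1\leq j\leq\delta$. Fix a closed point $b$ and put
$$
V=H^0(K_{C_b}L_b^w),\quad S=H^0(K_{C_b}L_b^{-w}),\quad
Q=H^0(K_{C_b}^2),\quad W=T_b^*B .
$$
By (b) the transpose of the Kodaira--Spencer map embeds $Q$ in $W$. Since
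$L_b$ is effective, (a) gives $\dim S\geq h^0(K_{C_b}L_b^{-1})=\delta$.

Restrict (\ref{filtration}) to $C_b$. Its connecting map
$$
\Lambda^{j-1}W\otimes V\longrightarrow\Lambda^jW\otimes H^1(L_b^w)
$$
is, up to sign, the cup product with the Kodaira--Spencer class in
$W\otimes H^1(K_{C_b}^{-1})$ followed by exterior multiplication. Under Serre
duality $H^1(L_b^w)=S^*$, it sends $\nu\otimes v$ to
$s\mapsto\pm\nu\wedge sv$. It is thus injective, by (\ref{koszul}) applied
after choosing rational trivializations of $K_{C_b}$ and $L_b$.

The image of an element of $H^j_w$ in the last term of (\ref{filtration})
therefore vanishes on every fibre, and so is zero. We conclude that
\begin{equation}\label{low}
H^j_w=H^0(B,\Omega^j_B\otimes f_*\cL^w)\qquad(w\leq1,\ 0\leq j\leq\delta).
\end{equation}
In particular these forms are K\"ahler.

\subsubsection*{Conclusion}

The morphism $c^0_Y$ is bijective by normality. Let $\sigma$ be a regular
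$k$-form of weight $w$, with $1\leq k\leq\delta$. Cartan's formula reads
$$
w\sigma=d(\iota\sigma)+\iota(d\sigma).
$$
Here $\iota\sigma\in H^{k-1}_w$ and $\iota(d\sigma)\in H^k_w$ are K\"ahler by
the last two steps, and $d$ preserves K\"ahler forms. So $\sigma$ is K\"ahler
if $w\neq0$.

If $w=0$, then $\iota\sigma=f^*\nu$ for a $(k-1)$-form $\nu$ on $B$, by
(\ref{low}). The sheaf of invariant $k$-forms of the bundle $Y^\circ\to\cC$ is
an extension of $\Omega^{k-1}_\cC$ by $\Omega^k_\cC$, the projection being
$\iota$. Up to sign, its connecting map is the product with the Atiyah class
$c_1(\cL)\in H^1(\cC,\Omega^1_\cC)$. Hence $f^*\nu\wedge c_1(\cL)=0$ in
$H^1(\cC,\Omega^k_\cC)$. The image of this class in
$$
H^1(\cC,f^*\Omega^{k-1}_B\otimes K_{\cC/B})\simeq H^0(B,\Omega^{k-1}_B)
$$
is $\pm(\deg L)\nu$. So $\nu=0$, and $\sigma\in H^k_0$ is again K\"ahler.

Since $Y$ is affine, $c^k_Y$ is surjective for $k\leq\delta$. By
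(\ref{criterion}) it is not surjective for $\delta<k\leq\dim Y$.
\end{pf}

\begin{remark}
We have $\dim Y\geq3g-1>\delta$. For any $k\geq2$ the variety obtained with
$\delta=k$ thus satisfies the hypotheses of Jamet's conjecture in degree $k$,
and it is not smooth in codimension $k$.
\end{remark}

\appendix

\section{Results used in the text}

\subsection{Surfaces and Cohen--Macaulay modules}

\begin{claim}{(A1) (Grauert--Riemenschneider \cite{GR})}
With the notation of section \ref{defect}, one has
$H^1(X,\Omega^2_{X/F})=0$.
\end{claim}
This is the usual vanishing theorem localized at $\xi$, because
$\Omega^n_X\simeq\Lambda^{n-2}W\otimes_F\Omega^2_{X/F}$.

\begin{claim}{(A2) ({\cite[\S3.3 and \S4.7]{BH}})}
Let $R$ be a Cohen--Macaulay local domain with canonical module $\omega$, let
$\mathfrak q$ be generated by a system of parameters, and let $M$ be a maximal
Cohen--Macaulay module of rank $r$. Then
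$\length(M/\mathfrak qM)=r\length(R/\mathfrak q)$, and the natural map
$$
\Hom_R(M,\omega)\otimes_RR/\mathfrak q\longrightarrow
\Hom_R(M,\omega/\mathfrak q\omega)
$$
is bijective.
\end{claim}

\subsection{Line bundles on curves}

\begin{claim}{(A3) ({\cite[Chapter V]{ACGH}}, \cite{Gi})}
If $r\geq0$, $\gamma-d+r\geq0$ and $\gamma\geq(r+1)(\gamma-d+r)$, every curve
of genus $\gamma$ has a line bundle of degree $d$ with at least $r+1$
independent sections. On a general curve the Petri map of every line bundle is
injective.
\end{claim}

\begin{claim}{(A4) (Green {\cite[4.e.1]{Gr}})}
Let $L_1$ and $L_2$ be line bundles on a curve, with $L_1$ base point free. If
$h^1(L_2L_1^{-1})\leq h^0(L_1)-2$, then
$H^0(L_1)\otimes H^0(L_2)\to H^0(L_1L_2)$ is surjective.
\end{claim}

\begin{claim}{(A5) ({\cite[Chapter IV]{ACGH}}, {\cite[Chapter XXI]{ACG}})}
The relative Picard scheme of a smooth projective family of curves with a
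section is smooth over the base and carries a Poincar\'e bundle. Near a point
$(C,L)$, the cohomology of this bundle is computed, compatibly with base
change, by a matrix $\OO^{h^0(L)}\to\OO^{h^1(L)}$ which vanishes at that
point. The derivative of the matrix along $\Pic(C)$ is the map
$H^1(\OO_C)\to\Hom(H^0(L),H^1(L))$ transpose to the Petri map.
\end{claim}

\end{document}
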